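# Exponentially mixing operators on Banach spaces and analytic eigenvector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the operators on a complex separable Banach space which admit an invariant probability measure of full support with exponential decay of correlations for bounded Lipschitz functions. They are exactly the operators having a spanning family of analytic eigenvector fields on an annulus around the unit circle. The measure is not assumed to be Gaussian or to have any moment, and the space is arbitrary. In particular, any exponentially mixing measure other than a Dirac mass forces an annulus of eigenvalues. By contrast, we construct a Hilbert space operator without eigenvalues whose correlations decay faster than every power of $n$.

Mathematics Subject Classification codes: 47A16, 37A25, 37A05, 60B11

## 1. Introduction

Let $T$ be a bounded operator on a complex separable Banach space $X$, and let $m$ be a $T$-invariant Borel probability measure. The measure is *nondegenerate* if its support is $X$. The correlations of two real functions are
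$$\mathcal I_n(f,g)=\int (f\circ T^n)\,g\,dm-\int f\,dm\int g\,dm .$$
We put $\|f\|_{BL}=\max(\|f\|_\infty,\operatorname{Lip}f)$ and
$$\rho_m(n)=\sup\{|\mathcal I_n(f,g)|:\ \|f\|_{BL}\le1,\ \|g\|_{BL}\le 1\}.$$

**Definition 1.1.** The invariant measure $m$ is *exponentially mixing* if, for all bounded Lipschitz $f,g$, there are $C,c>0$, possibly depending on $f$ and $g$, such that $|\mathcal I_n(f,g)|\le Ce^{-cn}$ for all $n\geq0$.

**Definition 1.2.** Let $A_\delta=\{\lambda\in\mathbb C: e^{-\delta}<|\lambda|<e^{\delta}\}$. An *analytic eigenvector field* on $A_\delta$ is a holomorphic map $E:A_\delta\to X$ such that $TE(\lambda)=\lambda E(\lambda)$. A family of fields is *spanning* if their values span a dense subspace of $X$.

Following Flytzanis [F], Bayart and Grivaux [BG] constructed mixing Gaussian measures from unimodular eigenvectors. Bayart and Matheron [BM] then characterized, on spaces of cotype 2, the operators which are weakly or strongly mixing for a nondegenerate Gaussian measure. The quantitative theory begins with Devinck [D]. He proved on Hilbert spaces that, for suitable regular observables, a Hölder eigenvector field gives a polynomial speed of mixing and an analytic one gives an exponential speed. Bayart [B] obtained polynomial speeds on Banach spaces from orbits tending to zero in both time directions. Mau and Privault [MP] obtained speeds for infinitely divisible measures, including stable measures of infinite variance.

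These quantitative results give sufficient conditions, for measures of a prescribed form. They leave open the following question.

**Question 1.3.** Which operators admit a nondegenerate exponentially mixing measure?

Qualitative mixing does not lead back to eigenvectors in general. There is an operator without eigenvalues which is strongly mixing for the Wiener measure (see [BM, Section 1]). On Hilbert spaces, the question whether a nontrivial invariant measure forces an eigenvalue goes back to Flytzanis (see [GMM, Questions 7.2 and 7.3]). A counterexample due to Steenbeck is reported and extended in [Z].

Our main result, Theorem 5.5, answers Question 1.3 on every space:

> *An operator admits a nondegenerate exponentially mixing measure if and only if it has a spanning family of analytic eigenvector fields on some annulus $A_\delta$.*

Thus Devinck's analyticity condition, extended to families of fields, is necessary as well as sufficient. It follows that such an operator is chaotic, and that it has a Gaussian measure which is exponentially mixing of all orders. Flytzanis' question also has a positive answer for exponentially mixing measures (Corollary 5.6). For comparison, exponential mixing of a smooth measure implies the Bernoulli property for diffeomorphisms [DKR]. Here it determines a spectral structure for the operator.

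Section 2 recalls the sufficient condition and treats the easy case where linear functionals are allowed as observables. Section 3 shows that with bounded observables even a superpolynomial speed does not produce a single eigenvalue (Theorem 3.1).

Sections 4 and 5 prove the necessity. In Section 4, duality reduces it to excluding certain linear identities along a random orbit. Their terms need not be integrable, and only two-point correlations are under control. In Section 5 we show that, with overwhelming probability, the large terms cancel inside short clusters. A running median of the partial sums removes these clusters, and expectations can then be taken. The repeated multiplication of tail probabilities is in the spirit of the Hoffmann-Jørgensen inequality, and the use of medians is borrowed from robust statistics.

## 2. Orbits and known sufficient conditions

An *orbit* is a sequence $(x_n)_{n\in\mathbb Z}$ with $Tx_n=x_{n+1}$. By Kolmogorov's theorem, every invariant measure $m$ is the law of $Z_0$ for a stationary random orbit $(Z_n)_{n\in\mathbb Z}$. We denote by $\mathcal D_\delta$ the linear space of all $x_0$ such that $(x_n)$ is an orbit with $\|x_n\|=O(e^{-\delta|n|})$.

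**Fact 2.1.**

(i) $m$ is exponentially mixing if and only if $\rho_m(n)=O(e^{-cn})$ for some $c>0$.

(ii) For invariant measures $m,m'$, we have $\rho_{m*m'}\le\rho_m+\rho_{m'}$. Passing to the image of $m$ under $x\mapsto ax$, $|a|\le1$, does not increase $\rho_m$.

*Proof.* (i) The closed sets $\{(f,g):|\mathcal I_n(f,g)|\le ke^{-n/k}\text{ for all }n\}$ cover $BL\times BL$ when $m$ is exponentially mixing. By Baire's theorem one of them has an interior point, and bilinearity gives the uniform bound. The converse is clear.

(ii) Take independent random orbits $Z,Z'$ with laws $m,m'$. The covariance of $f(Z_n+Z'_n)$ and $g(Z_0+Z'_0)$ is the mean of the conditional covariance given $Z'$, plus the covariance of the conditional means. These terms are bounded by $\rho_m(n)$ and $\rho_{m'}(n)$. The last assertion is immediate. ∎

**Fact 2.2.** If $(x_n)$ is an orbit with $\|x_n\|=O(e^{-\delta|n|})$, then $E(\lambda)=\sum_n\lambda^{-n}x_n$ is an analytic eigenvector field on $A_\delta$. Conversely, the Laurent coefficients of such a field form an orbit which is $O(e^{-\delta'|n|})$ for every $\delta'<\delta$. The values of $E$ and the vectors $x_n$ have the same closed span.

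This follows from Cauchy's formula and the uniqueness of Laurent expansions. The next construction is the usual moving average; compare [MAP], [B] and [A].

**Proposition 2.3.** *Let $(s_n)_{n\in\mathbb Z}$ be positive and summable. Suppose that the points $x_0$ of the orbits with $\|x_n\|=O(s_n)$ span a dense subspace. Then $T$ has a nondegenerate invariant Gaussian measure, which is a factor of a Bernoulli shift, such that for all Lipschitz $f,g$,*
$$|\mathcal I_n(f,g)|\le \operatorname{Lip}f\,\operatorname{Lip}g\sum_{k\in\mathbb Z}s_ks_{k+n}.$$
*If $s_n=e^{-\delta|n|}$, this measure is exponentially mixing of all orders: whenever $\|f_j\|_{BL}\le1$ and $n_{j+1}-n_j\ge n$,*
$$\Big|\int\prod_{j=1}^r f_j\circ T^{n_j}\,dm-\prod_{j=1}^r\int f_j\,dm\Big|\le Cre^{-\delta n/2}.$$

*Proof.* Choose orbits $x^i$, $i\ge1$, with $\|x^i_n\|\le2^{-i}s_n$ and such that the $x^i_0$ span a dense subspace. Let $\zeta_{i,k}$ be independent standard complex Gaussian variables, and put $Z_n=\sum_{i,k}\zeta_{i,k}x^i_{n-k}$. This series converges absolutely almost surely and in $L^2$. It defines a stationary orbit whose law is Gaussian with full support.

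Reveal the $\zeta_{i,k}$ one at a time. The martingale difference of $f(Z_n)$ attached to $(i,k)$ has $L^2$ norm at most $\operatorname{Lip}f\,\|x^i_{n-k}\|$. Orthogonality of martingale differences gives the first estimate. For the second, keep only the terms with $|k-n_j|<n/2$ in $Z_{n_j}$. The truncated vectors are independent, and each error is $O(e^{-\delta n/2})$ in $L^1$. ∎

**Remark 2.4.** The converse is easy if unbounded observables are allowed. Suppose that $m$ is nondegenerate, has a second moment, and satisfies $|\mathcal I_n(f,g)|\le Cs_n\operatorname{Lip}f\operatorname{Lip}g$ for all Lipschitz $f,g$. For bounded Lipschitz $g$, the vectors
$$x_n=\mathbb E\big[(g(Z_0)-\mathbb Eg(Z_0))Z_n\big]$$
form an orbit with $\|x_n\|=O(s_{|n|})$. A functional $y$ vanishing at all these $x_0$ is zero, as one sees by taking for $g$ a truncation of $\operatorname{Re}y$. For $s_n=(1+|n|)^{-\alpha}$ with $\alpha>1$, the hypothesis of Proposition 2.3 therefore characterizes the speed $n^{-\alpha}$ in this stronger sense. In the setting of Definition 1.1, however, these integrals need not exist.

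## 3. A negative result

We show that the conclusion of Remark 2.4 can fail completely for bounded observables.

**Theorem 3.1.** *There is an invertible operator without eigenvalues on a separable infinite dimensional Hilbert space, with a nondegenerate invariant measure $m$ such that $\rho_m(n)=O(\exp(-(\log n)^A))$ for every $A>0$.*

*Proof.* We store each coordinate of a process at rare times, which will exclude eigenvectors. The stored data are masked by noise, as in a one-time pad, and the noise is recorded at a different time.

*Construction.* We define jointly stationary processes $W^k=(W^k_n)_{n\in\mathbb Z}$ with values in finite dimensional spaces $\mathcal K_k$. The process $W^0$ is a sequence of independent standard complex Gaussian variables. At stage $k\ge1$ we select a scalar coordinate $(\xi_n)$ of an earlier stage and a sign $\sigma=\pm1$. We arrange that every such pair is selected infinitely often.

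Let $\varphi_k(x)=\exp((\log x)^k)$ for $x\geq 1$. For a large integer $d=d_k$, put
$$h=\lfloor d/10\rfloor,\qquad s=\frac1{d\varphi_k(d)},\qquad J=J_k=\lceil d/s\rceil,\qquad M=J\varphi_k(J).$$
Take new independent variables: Bernoulli variables $\beta_n$ of mean $s$, and standard complex Gaussian variables $G_n(j)$, $1\le j\le J$. Let $j(n)$ be the least $j\in[1,J]$ with $\beta_{n+\sigma j}=1$, and let $j(n)=0$ if there is none. Define $U_n(0)=\xi_n\mathbf 1_{\{j(n)=0\}}$ and, for $1\le j\le J$,
$$U_n(j)=\beta_nMG_n(j)+\xi_{n-\sigma j}\mathbf 1_{\{j(n-\sigma j)=j\}},\qquad U'_n(j)=\beta_{n-\sigma d}MG_{n-\sigma d}(j).$$
Set $W^k_n=J\cdot(U_n,U'_n)\in\mathcal K_k=\mathbb C^{2J+1}$. By construction,
$$\xi_0=U_0(0)+\sum_{j=1}^J\big(U_{\sigma j}(j)-U'_{\sigma(j+d)}(j)\big).\tag{3.1}$$

Put $P_k=\sum_{i\le k}\mathbb E\|W^i_0\|^2$ and $r_k=\sum_{1\le i\le k}(J_i+d_i)$. The vectors $W^i_n$, $i\le k$, depend only on basic random variables with time index within $r_k$ of $n$. When the earlier stages are fixed, $\log M$ and $\log P_k$ are $o(d)$. We can therefore choose $d\geq100$ so large that
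$$d>r_{k-1},\qquad dP_{k-1}\le J,\qquad P_k\le2^{d/10},\qquad 2^{-h}P_k^{1/2}+de^{-d}\le\frac1{10\varphi_k(J)},$$
and, for $k\ge2$, $\varphi_k(d_k)\ge2\varphi_{k-1}(d_{k-1})$. In particular $r_k\le3J$.

Let $\mathcal H'$ be the Hilbert space of sequences $(z_l)_{l\in\mathbb Z}$ in $\bigoplus_k\mathcal K_k$ with $\|z\|^2=\sum_l4^{-|l|}\|z_l\|^2<\infty$. The shift $(Sz)_l=z_{l+1}$ is bounded and invertible. Put $Z^k_n=(W^k_{n+l})_l$. Deleting the entries with $|l|>a$ from $(Z^i_n)_{i\le k}$ makes an error of at most $2^{-a}P_k^{1/2}$ in $L^1$.

The vector $W^k_n$ vanishes unless $\beta_n=1$, $\beta_{n-\sigma d}=1$ or $j(n)=0$. This has probability at most $2s+e^{-d}$. Hence
$$\mathbb E\min(1,\|Z^k_0\|)\le(2h+1)(2s+e^{-d})+2^{-h}P_k^{1/2}\le1/\varphi_k(d_k).\tag{3.2}$$
These bounds are summable. So $Z_n=(Z_n^k)_k$ belongs to $\mathcal H'$ almost surely and is a stationary orbit of $S$. Let $\nu$ be the law of $Z_0$.

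*Speed of mixing.* Let $3d_k<n\le3d_{k+1}$, and let $f,g$ belong to the unit ball of $BL$. By (3.2), discarding the stages beyond $k$ changes $\mathcal I_n(f,g)$ by $O(1/\varphi_{k+1}(n/3))$.

If $n>12J$, delete also the entries with $|l|>n/4$. What remains of $Z_0$ and $Z_n$ is independent, and the error is $O(2^{-n/5})$.

If $n\le12J$, delete the entries with $|l|>h$, at a cost $O(1/\varphi_k(J))$. We then observe the processes on $B_0=[-h,h]$ and $B_1=[n-h,n+h]$. The four sets $B_0$, $B_1$, $B_0-\sigma d$, $B_1-\sigma d$ are disjoint, and $n-2h>2r_{k-1}$. If the terms containing $\xi$ are removed from the definition of $U$, the observations on $B_0$ and $B_1$ thus become independent.

We estimate the effect of this removal in total variation. On $B=B_0\cup B_1$, it changes some $U_l(0)$ with probability at most $de^{-d}$. Now condition on the earlier stages, on all $\beta_l$, and on the $G_l$ with $l\notin B$. The rest of the removal translates the Gaussian vector $(MG_l)_{l\in B,\ \beta_l=1}$ by a vector of mean square norm at most $dJP_{k-1}\le J^2$. Translating a standard complex Gaussian vector by $a$ changes its law by at most $\|a\|$ in total variation. The total cost is therefore at most $de^{-d}+J/M=O(1/\varphi_k(n/12))$.

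Since $k\to\infty$ with $n$, the sequence $\rho_\nu(n)$ has the announced decay.

*Eigenvalues.* Let $\mathcal H$ be the closed span of $\operatorname{supp}\nu$, and let $T=S|_{\mathcal H}$. This operator is invertible. Each identity (3.1) is a continuous linear equation, so it holds on all of $\mathcal H$. An eigenvector of $T$ has the form $(\lambda^lv)_l$ with $\lambda\neq0$. Choose $\sigma$ with $|\lambda^\sigma|\le1$. At every stage which selects $(\xi,\sigma)$, (3.1) bounds the coordinate of $v$ corresponding to $\xi$ by $J^{-1}\sqrt{2J+1}\,\|v\|$. Hence $v=0$. As $\mathcal H\neq\{0\}$, it must be infinite dimensional.

*Full support.* Conditionally on all the Bernoulli variables, $Z_0$ is a centred complex Gaussian vector, whose support is a linear subspace. So $\operatorname{supp}\nu$ is stable under scalar multiplication. Choose $a_i\in(0,1]$ with $\mathbb E\min(1,a_i\|Z_0\|)\le2^{-i}$. Let $m$ be the law of $\sum_ia_iZ_0^{(i)}$, where the $Z_0^{(i)}$ are independent copies of $Z_0$. Its support contains every finite sum of points of $\operatorname{supp}\nu$, so it equals $\mathcal H$. Fact 2.1 gives $\rho_m(n)\le n\rho_\nu(n)+O(2^{-n})$, which finishes the proof. ∎

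## 4. Linear relations along a random orbit

In this section $m$ is exponentially mixing and $\Lambda=2\max(1,\|T\|)$.

### 4.1. Compactness and tails

We first replace the unit ball by a compact set. This will ensure that the orbits obtained by duality lie in $X$ and not merely in its bidual.

For a compact absolutely convex set $L$, let $X_L$ be its linear span and $\|\cdot\|_L$ its gauge. Put $\|y\|_L^*=\sup_L|y|$ for $y\in X^*$. For a real Borel function $f$ on $X_L$, let $[f]$ be the maximum of $\sup|f|$ and of its Lipschitz constant for $\|\cdot\|_L$.

**Lemma 4.1.** *There are a compact absolutely convex set $L$ and constants $C,c>0$ such that $TL\subset\Lambda L$, $m(X_L)=1$, and*
$$|\operatorname{Cov}(f(Z_a),g(Z_b))|\le Ce^{-c|a-b|}\,[f]\,[g]\qquad(a,b\in\mathbb Z).\tag{4.1}$$

*Proof.* For $k\ge1$, choose a compact set $K_k$ with $m(K_k)\ge1-2^{-k}$, and $\theta_k>0$ such that $\theta_kK_k$ lies in the ball of radius $2^{-k}$. The set
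$$Q=\{0\}\cup\bigcup_{k\ge1}\Big(\theta_kK_k\cup\{2^k(x-x'):x,x'\in K_k,\ \|x-x'\|\le4^{-k}\}\Big)$$
is compact, and so is $\bigcup_{j\ge0}\Lambda^{-j}T^jQ$. Let $L$ be the closed absolutely convex hull of the latter set. The first two assertions are clear.

If $[f]\le1$, then $|f(x)-f(x')|\le2^{-k}+2\cdot4^k\|x-x'\|$ on $K_k$. The function
$$f_k(x)=\min\Big(1,\inf_{x'\in K_k}\big(f(x')+2\cdot4^k\|x-x'\|\big)\Big)$$
thus satisfies $\|f_k\|_{BL}\le2\cdot4^k$ and $|f-f_k|\le2^{-k}$ on $K_k$. Hence $\|f-f_k\|_{L^1(m)}\le3\cdot2^{-k}$. For $[f],[g]\le1$ we get
$$|\mathcal I_n(f,g)|\le12\cdot2^{-k}+4\cdot16^k\rho_m(n).$$
If $\rho_m(n)=O(e^{-c_0n})$, choose $2^k$ comparable to $e^{c_0n/5}$. This gives (4.1) with $c=c_0/5$. ∎

We fix $L$ and $c$ from now on.

**Lemma 4.2.** *With $p=\min(1,c/(2\log\Lambda))$, we have $\mathbb P(\|Z_0\|_L>u)\le Cu^{-p}$ for all $u>0$.*

*Proof.* Put $\tau_n=\mathbb P(\|Z_0\|_L>\Lambda^n)$. For $n\geq1$, choose $f_n$ with $[f_n]\le1$ lying between the indicator functions of $\{\|x\|_L>\Lambda^n\}$ and $\{\|x\|_L>\Lambda^{n-1}\}$. Let $j=\lfloor n/2\rfloor$. If $\|Z_0\|_L>\Lambda^n$, then $\|Z_{-j}\|_L>\Lambda^{n-j}$. Therefore
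$$\tau_n\le\mathbb E[f_n(Z_0)f_{n-j}(Z_{-j})]\le\tau_{n-1}\tau_{n-j-1}+Ce^{-cj}.$$
For large $n$ we have $\tau_{n-j-1}\le e^{-c}$. It follows that $\tau_n=O(e^{-cn/2})$. ∎

The exponent $p$ may be very small, so this lemma does not provide a first moment.

### 4.2. Duality

**Definition 4.3.** A *relation* is a finitely supported sequence $(y_n)_{n\in\mathbb Z}$ in $X^*$ such that $\sum_n\operatorname{Re}y_n(Z_n)=0$ almost surely.

**Lemma 4.4.** *Let $\delta,\theta>0$, and let $y\in X^*$ vanish on $\mathcal D_\delta$. There is a relation $(y_n)$ such that*
$$\|y_n-\mathbf 1_{\{n=0\}}y\|^*_L\le\theta e^{\delta|n|}\qquad(n\in\mathbb Z).$$

*Proof.* Let $\mathcal O$ be the closed subspace of $X^{\mathbb Z}$ formed by the orbits, and let $\mathcal C=\prod_ne^{-\delta|n|}L$. In $X^{\mathbb Z}\times\mathbb R$, the compact convex set $\{(x,\operatorname{Re}y(x_0)):x\in\mathcal C\}$ is disjoint from the closed convex set $\mathcal O\times[\theta,\infty)$. By the Hahn–Banach theorem, there are a finitely supported sequence $(z_n)$ in $X^*$ and a real number $a$ such that
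$$\sup_{x\in\mathcal C}\operatorname{Re}\Big(\sum_nz_n(x_n)+ay(x_0)\Big)<\inf_{x\in\mathcal O,\ s\ge\theta}\Big(\operatorname{Re}\sum_nz_n(x_n)+as\Big).$$
The left side is nonnegative. So $\operatorname{Re}\sum_nz_n(x_n)$ vanishes on $\mathcal O$ and $a>0$, and we may take $a=1$. The inequality then reads
$$\sum_ne^{-\delta|n|}\|z_n+\mathbf 1_{\{n=0\}}y\|_L^*<\theta .$$
Take $y_n=-z_n$. ∎

## 5. Exponential speed of mixing

The main step is the following statement.

**Proposition 5.1.** *Suppose that $m$ is exponentially mixing and invariant under $x\mapsto-x$. There is $\delta>0$ with the following property. Let $y\in X^*$, and let $(y^i_n)_n$, $i\geq1$, be relations such that, for every $n$,*
$$\sup_i\|y^i_n\|_L^*\le e^{\delta|n|}\qquad\text{and}\qquad\lim_{i\to\infty}\|y^i_n-\mathbf 1_{\{n=0\}}y\|_L^*=0 .$$
*Then $\operatorname{Re}y=0$ $m$-almost everywhere.*

### 5.1. Medians of partial sums

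We choose the parameters in the following order. Let $\eta=p/4$ and $k=\lceil3/\eta\rceil$. Let $R\ge14$ be an even integer with $c(R-1)\ge3\log\Lambda+1$. Then put
$$\kappa=\min\Big(\frac\eta8,\frac{c\eta}{32\log\Lambda}\Big),\qquad\gamma=\frac{\kappa}{4R^{2k+1}},\qquad\varepsilon=\min\Big(\frac\gamma{10},\frac{c\eta}8\Big),\qquad\delta=\frac\varepsilon8 .$$

Fix a relation with $\|y_n\|^*_L\le e^{\delta|n|}$. The constants $C$, and the meaning of "$N$ large", will not depend on this relation. All intervals are intervals of integers. Put
$$\xi_n=\operatorname{Re}y_n(Z_n),\qquad V_n=\sum_{l\le n}\xi_l,\qquad J_n=\big[\,n-\lfloor\kappa|n|\rfloor,\ n+\lfloor\kappa|n|\rfloor\,\big].$$
Let $M_n$ be the median of the values $V_l$, $l\in J_n$. We write
$$S_N=M_N-M_{-N},\qquad t_N=e^{\varepsilon N},\qquad\chi_t(s)=\max(-t,\min(s,t)).$$
Let $\Omega_N$ be the event that the four numbers $M_{\pm N}$, $M_{\pm(N-1)}$ are within $t_N$ of each other. We shall prove by downward induction that, for all large $N$,
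$$\mathbb P(\Omega_N^c)\le t_N^{-2}.\tag{$P_N$}$$
This is true beyond some index depending on the relation, because $V_n=0$ almost surely for $|n|$ large enough.

We will use one observation repeatedly. Since $Z_{a+j}=T^jZ_a$, a Lipschitz function of $Z_a,\dots,Z_{a+w}$ is a Lipschitz function of $Z_a$ alone, at the cost of a factor $\Lambda^w$ in the Lipschitz constant.

**Lemma 5.2.** *Let $N$ be large, and assume $(P_n)$ for all $n\ge N$. Let $H=f(Z_a)$, where $|f|\le1$, $[f]\le\Lambda^{\kappa N}$ and $|a|\le(1-\eta/2)N$. Then*
$$|\mathbb E[H\chi_{t_N}(S_N)]|\le C/t_N .$$

*Proof.* For $n>N$, put $D_n^\pm=\chi_{t_n}(M_{\pm n}-M_{\pm(n-1)})$. The variable
$$\chi_{t_n}(S_n)-\chi_{t_{n-1}}(S_{n-1})-D_n^++D_n^-$$
vanishes on $\Omega_n\cap\Omega_{n-1}$ and is bounded by $4t_n$. Its $L^1$ norm is therefore at most $C/t_n$.

The median commutes with the addition of a constant and is 1-Lipschitz for the supremum norm. So $D_n^\pm$ depends only on the increments of $V$ in $J_{\pm n}\cup J_{\pm(n-1)}$, an interval of length at most $2\kappa n+1$. If $b$ is its left endpoint, then $|b|\ge(1-\eta/4)n$, and $D_n^\pm=g(Z_b)$ with
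$$[g]\le\max\big(t_n,\ 2(2\kappa n+1)e^{2\delta n}\Lambda^{2\kappa n+1}\big)\le\Lambda^{3\kappa n}.$$
The function $g$ is odd, so $\mathbb ED^\pm_n=0$. Since $|a-b|\ge\eta n/4$, (4.1) gives
$$|\mathbb E[HD_n^\pm]|\le C\Lambda^{4\kappa n}e^{-c\eta n/4}\le Ce^{-c\eta n/8}\le C/t_n .$$
As $S_n$ eventually vanishes, the lemma follows by summing over $n>N$. ∎

### 5.2. Cancellation of the large terms

**Lemma 5.3.** *Let $N$ be large. If $(P_n)$ holds for all $n>N$, then $(P_N)$ holds.*

*Proof.* Put
$$N'=\lceil(1+\eta)N\rceil,\qquad t=t_N,\qquad t'=t_{N'},\qquad u=t/N^3,\qquad v=20Nu .$$
Then $t^{1+\eta}\le t'\le2t^{1+\eta}$ and $1\le u\le v\le t$.

Call $n\in[-2N,2N]$ *bad* if $|\xi_n|\ge u$. Let $\psi(s)=\min(1,\max(0,2s-1))$ and $b_n=\psi(|\xi_n|/u)$, so that $b_n=1$ exactly when $n$ is bad. For these indices, $\|y_n\|_L^*\le e^{2\delta N}=t^{1/4}$. Lemma 4.2 therefore gives
$$\mathbb Eb_n\le CN^3t^{-3\eta}.\tag{5.1}$$

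Let $r_0=\lceil\gamma N\rceil$ and $r_i=R^{2i}r_0$. We have $e^{-r_0}\le t^{-10}$ and $Rr_k\le\kappa N/2$. Let $W=[-N-\lfloor\kappa N\rfloor,N+\lfloor\kappa N\rfloor]$. For $x\in W$ and $1\le i\le k$, put
$$I_i(x)=[x-r_i,x+r_i],\qquad I_i^+(x)=[x-Rr_i,x+Rr_i].$$
Say that $x$ is *isolated at level $i$* if
$$\Big|\sum_{n\in I_i(x)}\xi_n\Big|<v\qquad\text{and}\qquad I_i^+(x)\setminus I_i(x)\text{ contains no bad index.}$$

*Step 1. With probability at least $1-t^{-2}$, every $x\in W$ is isolated at some level $i\le k$.*

Fix $x$ and omit it from the notation. Define
$$Y_i=\sum_{n\in I_i}\xi_n,\qquad B_i=\sum_{n\in[-2N,2N]\setminus I_i}b_n,\qquad a_i=\max\Big(\psi(|Y_i|/v),\max_{n\in I_i^+\setminus I_i}b_n\Big).$$
Let $F_0=1$ and $F_i=a_1\cdots a_i$. If $x$ is isolated at no level, then $F_k=1$.

We first claim that
$$\mathbb E[F_{i-1}B_i]\le CN^4t^{-3\eta}\,\mathbb EF_{i-1}+t^{-9}.\tag{5.2}$$
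For $i=1$ this follows from (5.1). For $i\ge2$, we can write $F_{i-1}=f(Z_{x-Rr_{i-1}})$ with
$$[f]\le CNt^{1/4}\Lambda^{2Rr_{i-1}}\le\Lambda^{3Rr_{i-1}}.$$
Each index $n$ occurring in $B_i$ is at distance at least $(R-1)Rr_{i-1}$ from $x-Rr_{i-1}$. By (4.1) and the choice of $R$,
$$|\operatorname{Cov}(F_{i-1},b_n)|\le Ct^{1/4}e^{-Rr_{i-1}}\le Ct^{1/4-10}.$$
Summing over $n$ and using (5.1) proves (5.2).

Now consider
$$H=F_{i-1}\,\psi(|Y_i|/v)\operatorname{sign}(Y_i).$$
Since $I_{i-1}^+\subset I_i$ for $i\geq2$, we have $H=f(Z_{x-r_i})$ with $|f|\le1$ and $[f]\le\Lambda^{3r_i}\le\Lambda^{\kappa N'}$. Moreover $|x-r_i|\le(1+2\kappa)N\le(1-\eta/2)N'$. Lemma 5.2, applied at $N'$, yields
$$|\mathbb E[H\chi_{t'}(S_{N'})]|\le C/t'.\tag{5.3}$$

The intervals $J_{-N'}$ and $J_{N'}$ lie in $[-2N,2N]$, on opposite sides of $I_i$. Suppose that $B_i<1$, so that there is no bad index outside $I_i$. For $l\in J_{N'}$ and $l'\in J_{-N'}$, the difference $V_l-V_{l'}$ is then within $4Nu\le v/4$ of $Y_i$. The same is therefore true of $S_{N'}$. If in addition $H\ne0$, then $|Y_i|>v/2$, so $S_{N'}$ has the sign of $H$ and modulus at least $v/4$. When $B_i\geq1$, we use the bounds $|\chi_{t'}|\le t'$ and $|H|\le F_{i-1}$. In both cases,
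$$H\chi_{t'}(S_{N'})\ge\frac v4|H|-2t'F_{i-1}B_i .$$
We also have $F_i\le|H|+F_{i-1}B_i$. Together with (5.3), these inequalities give
$$\mathbb EF_i\le\frac{9t'}v\,\mathbb E[F_{i-1}B_i]+\frac C{vt'} .$$
Here $t'/v\le N^2t^\eta$ and $1/(vt')\le N^2t^{-2-\eta}$. By (5.2), for large $N$,
$$\mathbb EF_i\le t^{-\eta}\,\mathbb EF_{i-1}+CN^2t^{-2-\eta}.$$
Since $k\eta\ge3$, we obtain $\mathbb EF_k\le CN^2t^{-2-\eta}$. There are at most $3N$ points in $W$, and $CN^3t^{-\eta}\le1$ for large $N$. Step 1 follows.

*Step 2. If every $x\in W$ is isolated at some level, then $\Omega_N$ occurs.*

For each bad $x\in W$, choose a level $i$ at which it is isolated. Call $I_i(x)$ its *hole*, and let $r(x)=r_i$. Select a bad point of $W$ with the largest hole. Then select a bad point of $W$ with the largest hole among those not yet covered, and continue until all bad points of $W$ are covered.

If $x'$ is selected after $x$, then it is bad and lies outside the hole of $x$. Hence $|x-x'|>Rr(x)\ge Rr(x')$. The enlarged intervals
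$$[x-Rr(x)/2,\ x+Rr(x)/2]$$
around the selected points are thus pairwise disjoint.

Let $J$ be one of the four intervals $J_{\pm N}$, $J_{\pm(N-1)}$. It is contained in $W$ and satisfies $|J|\ge2Rr_k$. If a selected hole meets $J$, its enlarged interval lies within distance $Rr_k$ of $J$. These enlarged intervals therefore have total cardinality at most $2|J|$. Each hole occupies a proportion at most $3/R$ of its enlarged interval. So the selected holes cover at most $6|J|/R<|J|/2$ points of $J$.

Let $G$ be the set of points of $W$ lying in no selected hole. If $n<n'$ belong to $G$, then $(n,n']$ is a disjoint union of whole selected holes and of indices which are not bad. Consequently
$$|V_{n'}-V_n|\le3Nv=60t/N\le t .$$
More than half of each of the four intervals belongs to $G$. All four medians thus lie between $\min_GV$ and $\max_GV$, and $\Omega_N$ occurs. ∎

*Proof of Proposition 5.1.* By Lemma 5.3 and downward induction, there is $N_0$ such that $(P_N)$ holds for all $N\ge N_0$ and for all the relations $(y^i_n)_n$.

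Put $\xi=\operatorname{Re}y(Z_0)$, and note that $\|y\|_L^*\le1$. For fixed $N$, the variable $S_N$ associated with the $i$-th relation tends almost surely to $\xi$ as $i\to\infty$. Apply Lemma 5.2 with $H=\chi_1(\xi)$ and pass to the limit. For all large $N$ we get
$$\mathbb E[\chi_1(\xi)^2]\le\mathbb E[\chi_1(\xi)\chi_{t_N}(\xi)]\le C/t_N .$$
Hence $\xi=0$ almost surely. ∎

### 5.3. The characterization theorem

**Theorem 5.4.** *Let $m$ be an exponentially mixing invariant measure for $T$. There is $\delta>0$ such that*
$$\operatorname{supp}m-\operatorname{supp}m\subset\overline{\mathcal D_\delta}.$$

*Proof.* Let $\tilde m$ be the law of the difference of two independent vectors with law $m$. It is symmetric, and it is exponentially mixing by Fact 2.1. Take $L$ and $\delta$ as above for $\tilde m$.

Let $y\in X^*$ vanish on $\mathcal D_\delta$, normalized so that $\|y\|_L^*\le1/2$. Lemma 4.4, with $\theta=1/(2i)$, provides relations satisfying the hypotheses of Proposition 5.1. So $\operatorname{Re}y$ vanishes on $\operatorname{supp}\tilde m$, which contains $\operatorname{supp}m-\operatorname{supp}m$. The Hahn–Banach theorem completes the proof. ∎

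The proof shows that $\delta$ depends only on $\|T\|$ and on the exponential rate of $\rho_m$.

**Theorem 5.5.** *For a bounded operator $T$ on a complex separable Banach space, the following assertions are equivalent.*

(i) *$T$ admits a nondegenerate exponentially mixing measure.*

(ii) *$\mathcal D_\delta$ is dense for some $\delta>0$.*

(iii) *$T$ has a spanning family of analytic eigenvector fields on some annulus $A_\delta$.*

(iv) *$T$ admits a nondegenerate invariant Gaussian measure which is a factor of a Bernoulli shift, has exponential decay of correlations for all Lipschitz functions, and is exponentially mixing of all orders.*

*Proof.* Theorem 5.4 gives (i)⇒(ii). Fact 2.2 gives (ii)⇔(iii), and Proposition 2.3 gives (ii)⇒(iv). The implication (iv)⇒(i) is clear. ∎

**Corollary 5.6.** *Suppose that $T$ has an exponentially mixing measure $m$ which is not a Dirac mass. Then every point of some annulus $A_\delta$ is an eigenvalue of $T$. If $m$ is nondegenerate, then $T$ is chaotic.*

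*Proof.* By Theorem 5.4 and Fact 2.2, there is a nonzero analytic eigenvector field $E$ on some $A_\delta$. At each $\lambda\in A_\delta$, the first nonzero Taylor coefficient of $E$ is an eigenvector for $\lambda$.

If $m$ is nondegenerate, the fields are spanning. By the identity theorem, their values at roots of unity already span a dense subspace, and this subspace consists of periodic vectors. Finally, $T$ is hypercyclic since it has a nondegenerate ergodic measure. ∎

### 5.4. Examples and a question

**Example 5.7.** Let $B_{\mathbf w}$ be a bounded unilateral backward shift with nonzero weights, on $\ell_q$ ($1\le q<\infty$) or $c_0$. Its only possible eigenvectors are the multiples of
$$E(\lambda)=e_0+\sum_{n\ge1}\frac{\lambda^n}{w_1\cdots w_n}e_n .$$
If $\liminf|w_1\cdots w_n|^{1/n}>1$, this field is analytic on some $A_\delta$ and spanning, so there is a nondegenerate exponentially mixing measure. Otherwise there is no eigenvalue of modulus greater than 1, and every exponentially mixing measure is a Dirac mass. The second case contains the shifts with $w_1\cdots w_n=n^\alpha$ studied in [D] and [B].

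**Example 5.8.** The Kalisch operator considered in [D], and the composition operators on $H^2(\mathbb D)$ induced by parabolic automorphisms considered in [B], have all their eigenvalues on the unit circle. Both admit nondegenerate measures with a polynomial speed of mixing. By Corollary 5.6, no invariant measure other than a Dirac mass can make them exponentially mixing.

**Remark 5.9.** Let $(T_t)$ be a $C_0$-semigroup such that $T_1$ has an exponentially mixing measure which is not a Dirac mass. Theorem 5.4 gives a nonzero exponentially decaying orbit $(x_n)$ of $T_1$. Put $x(t)=T_{t-n}x_n$ for $n\le t\le n+1$. Then $F(z)=\int_{\mathbb R}e^{-zt}x(t)\,dt$ is holomorphic and not identically zero on a strip $|\operatorname{Re}z|<\delta$, and $T_sF(z)=e^{sz}F(z)$. As in Corollary 5.6, the whole strip consists of eigenvalues of the generator.

Theorem 3.1 and Corollary 5.6 leave a range of speeds which our arguments do not cover.

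**Question 5.10.** For which $\beta\in(0,1)$ does a nondegenerate invariant measure with $\rho_m(n)=O(e^{-n^\beta})$ force $T$ to have a unimodular eigenvalue?
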